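\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newcommand{\Mk}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Floc}{\mathcal{F}_{loc}}
\newcommand{\Fs}{\mathcal{F}_{s}}
\newcommand{\Rg}{\mathcal{R}_0}
\newcommand{\hS}{\widehat{S}}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\begin{document}

\title[The range of the $S$-matrix]{The Range of the $S$-Matrix and the Main Theorem of Renormalization}
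\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of the Main Theorem of Renormalization is given in the framework of Brunetti, D\"utsch and Fredenhagen, non-polynomial interactions included. We show that the range of an $S$-matrix is the set of solutions of Bogoliubov's causality equation, which does not involve the renormalization prescription. The St\"uckelberg-Petermann transformation between two $S$-matrices is therefore $Z=S^{-1}\circ\hS$, and its properties can be read off from this formula. We also make explicit a smoothness condition which is tacitly used in the original proof. It is the weakest possible one, and a counterexample shows that it cannot be omitted.
\end{abstract}

\maketitle

\tableofcontents

\section{Motivation and plan}

In causal perturbation theory \cite{BS,EG} the $S$-matrix is not uniquely fixed by its axioms. The Main Theorem of Renormalization says that any two choices differ by a local redefinition of the interaction, $\hS=S\circ Z$. The statement goes back to St\"uckelberg and Petermann \cite{SP}, and was proved by Popineau and Stora \cite{PS} and in increasing generality in \cite{Pin,HW,DF}. Our subject is the version of Brunetti, D\"utsch and Fredenhagen \cite[Theorem 4.1]{BDF}, which covers arbitrary local functionals. Later treatments include those of Borcherds \cite{Bor}, D\"utsch \cite{Due} and Rejzner \cite{Rej}.

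The proofs known to us construct the map $Z$ by induction on the order in the interaction. In the form given in \cite{BDF,Rej}, each step shows that a truncation of $Z$ lies in the renormalization group, applies the converse half of the theorem to obtain an intermediate $S$-matrix, and compares the latter with $\hS$. The properties of $Z$ have to be carried through this induction together.

One would rather just put $Z=S^{-1}\circ\hS$. The obstacle is that $S$ is defined only on local functionals, so that $\hS(V)$ might lie outside its range. We remove this obstacle by computing the range. It consists of the solutions $U$ of
\[
\frac{\de}{\de\ph(y)}\Bigl(\frac{\de U}{\de\ph(x)}\star U^{-1}\Bigr)=0\qquad\text{for $x$ later than $y$},
\]
an equation in which $S$ does not occur. The reason is that at $\hbar=0$ the equation just says that $\log U$ is local. So $S(W)=U$ can be solved for a local $W$ by successive approximation in $\hbar$. This recursion concerns a single functional and involves none of the axioms for $Z$, which follow afterwards, one at a time, by cancelling $S$. No truncated group elements, intermediate $S$-matrices or Wick expansions are needed, and the converse half of the theorem is not used. Convergence of $Z$ in each order of $\hbar$ comes with the construction.

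The equation above is Bogoliubov's causality condition \cite{BS}, in the form with field derivatives used in \cite{BMP}. That the lowest order discrepancy between two causal objects is local is the idea behind all proofs since \cite{PS}, and induction on powers of $\hbar$ is familiar from algebraic renormalization (see e.g.~\cite{BD}). Lemma~\ref{lem:local} is a variant of criteria in \cite{BFR,BDLR}. Lemma~\ref{lem:split} and the counting argument in Lemma~\ref{lem:bog} are adapted from \cite[Lemma 3.2 and Appendix B]{BDF}; see also \cite{Rej}. We prove all three. The contribution of this paper is the reduction of the theorem to the description of the range.

One point of formulation has to be mentioned. The proof in \cite{BDF} asserts that the discrepancy in each order is a local functional, and this includes smoothness of its coefficients. Smoothness holds for the translation invariant Epstein-Glaser construction, but it does not follow from the four conditions listed in the theorem: read with these alone, the theorem is false (Appendix~\ref{app}). We therefore state the tacit assumption as condition C0. An axiom with the same purpose appears in \cite{Bor}. Nothing is lost by this, since C0 turns out to be necessary as well as sufficient for $\hS$ to be a renormalization of the standard $S$-matrix.

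The plan is as follows. Section~\ref{sec:def} fixes the setting and Section~\ref{sec:cond} the conditions on $S$ and $Z$. Section~\ref{sec:main} is the core of the paper; it contains the determination of the range and the proof of the theorem. The counterexample, on which the proof does not depend, is deferred to the appendix.

\section{Definitions and local functionals}\label{sec:def}

\subsection{Observables}
Let $\Mk$ be Minkowski space of dimension $d\ge2$. A \emph{functional} is a smooth map $F:\Ecal(\Mk)=C^\infty(\Mk)\to\C$ with compact support. Here $\supp F$ is the complement of the largest open set on which $F^{(1)}(\ph)$ vanishes for all $\ph$. We write $\de_\psi F(\ph)=\langle F^{(1)}(\ph),\psi\rangle$. The space $\Fcal$ consists of the functionals for which no covector $(k_1,\dots,k_n)$ in $\WF(F^{(n)}(\ph))$ lies in $\overline V_+^{\,n}\cup\overline V_-^{\,n}$.

We identify the algebra of observables of \cite{BDF} with $(\Fcal[[\hbar]],\star)$ by means of the map $\alpha_H=\id+O(\hbar)$ defined there, which preserves supports and commutes with $\de_\psi$. The algebra is taken as given.\footnote{See \cite{HRV} for the functional analytic difficulties with this class of functionals and for a substitute. The choice plays no role below. In \cite{BDF} the functionals also depend smoothly on the parameter $m^2$. We suppress it; all operations in our proof preserve this dependence.} We use only that $\star$ is associative and $\C[[\hbar]]$-bilinear with unit $1$, that every $\de_\psi$ is a derivation of it, and that
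\[
F\star G\equiv FG \mod\hbar\ .
\]
The support of a formal series is the union of the supports of its coefficients. It may be treated as compact, since all assertions can be checked modulo each power of $\hbar$.

We say that $A$ is \emph{later} than $C$ if $\supp A$ does not meet the causal past of $\supp C$. We write $A\succ C$ for the stronger condition that some inertial time coordinate $\tau$ is greater at every point of $\supp A$ than at every point of $\supp C$. The same notation is used for test functions.

\subsection{Local functionals}
The space $\Floc\subset\Fcal$ of \emph{local} functionals is defined by two requirements. The first is additivity,
\[
F(\ph+\chi+\psi)=F(\ph+\chi)-F(\chi)+F(\chi+\psi)\quad\text{if }\supp\ph\cap\supp\psi=\emptyset\ .
\]
The second is that $\WF(F^{(n)}(\ph))$ is conormal to the thin diagonal $\Delta_n\subset\Mk^n$.

Let $\Fs$ be the space of functionals $F$ such that $F$ and all $\de_{\psi_1}\cdots\de_{\psi_r}F$ have, at every $\ph$, a first derivative which is a smooth function on $\Mk$. It is stable under $\de_\psi$, pointwise products and exponentials.

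\begin{lemma}\label{lem:local}
A functional $F$ is local if and only if $F\in\Fs$ and $\de_\chi\de_\psi F=0$ for all test functions $\psi,\chi$ with disjoint supports.
\end{lemma}

\begin{proof}
The condition on $\de_\chi\de_\psi F$ is the derivative of additivity, and gives it back upon integration. It implies that $F^{(n)}(\ph)$ is supported on $\Delta_n$. By the structure theorem for distributions supported on a subspace \cite[Theorem 2.3.5]{Hor},
\begin{equation}\label{eq:coeff}
\langle F^{(n)}(\ph),\psi_1\otimes\dots\otimes\psi_n\rangle=\sum_\alpha\langle v_\alpha,\psi_1\,\partial^{\alpha_2}\psi_2\cdots\partial^{\alpha_n}\psi_n\rangle
\end{equation}
with finitely many $v_\alpha\in\Ecal'(\Mk)$. If the wave front set is conormal, contraction with $\psi_2,\dots,\psi_n$ gives a smooth function \cite[Theorem 8.2.12]{Hor}, so $F\in\Fs$. Conversely, for $F\in\Fs$ the choice $\psi_j(x)=e^{k_jx}$ shows that $\sum_\alpha k^\alpha v_\alpha$ is smooth for all $k$. Then every $v_\alpha$ is smooth, and the wave front set is conormal.
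\end{proof}

In particular, if $V$ is local then so is $\de_\psi V$, and $\supp\de_\psi V\subset\supp\psi$.

\begin{lemma}\label{lem:split}
If $V\in\Floc$ and the open sets $O_0,\dots,O_n$ cover $\supp V$, then $V=V_0+\dots+V_n$ with $V_j\in\Floc$ and $\supp V_j\subset O_j\cap\supp V$.
\end{lemma}

\begin{proof}
For a real test function $\theta$ the functional $V_\theta(\ph)=V(\theta\ph)$ is local, with support in $\supp\theta\cap\supp V$. If $\theta=1$ near $\supp\psi$, then $\de_\psi V_\theta(\ph)=\de_\psi V(\theta\ph)=\de_\psi V(\ph)$. So $\supp(V-V_\theta)$ lies in $\supp V$ and avoids the interior of $\{\theta=1\}$. Choose $\theta_j\in\Dcal(O_j)$ such that these interiors cover $\supp V$, and split off one piece after the other. The remainder has empty support and is added to $V_0$.
\end{proof}

\begin{cor}\label{cor:pairs}
A symmetric bilinear map on $\Floc$, or on $\Dcal(\Mk)$, which vanishes on all pairs $A\succ C$ vanishes on all pairs with disjoint supports.
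\end{cor}

\begin{proof}
Take $d$ linearly independent inertial time coordinates and use the norm $\max_\mu|\tau_\mu(x)|$. If the supports have distance $3\eps$, split $A$ and $C$ into pieces with supports of diameter less than $\eps$. Any piece of $A$ is then separated from any piece of $C$ by one of the $\tau_\mu$.
\end{proof}

\section{$S$-matrices and the renormalization group}\label{sec:cond}

\subsection{The conditions}
An analytic map $\Phi$ on $\Floc[[\hbar]]$ is given by its Taylor series $\sum_n\Phi^{(n)}(0)(V^{\otimes n})/n!$, with symmetric $\C[[\hbar]]$-multilinear coefficients. Its first two derivatives with respect to $V$ are denoted by $\Phi'(V)$ and $\Phi''(V)$. The series may be required to converge in each order of $\hbar$, as in \cite{BDF}. It may also be read formally, in which case interactions are power series without constant term in a further parameter $\lambda$. The proofs cover both readings. They use only that analytic maps are determined by their Taylor coefficients and are stable under differentiation, composition, products and exponentials.

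An \emph{$S$-matrix} is an analytic map $S:\Floc[[\hbar]]\to\Fcal[[\hbar]]$ with the following properties.
\begin{quote}
\textbf{C0. Smoothness.} $S(V)\in\Fs[[\hbar]]$.

\smallskip\noindent
\textbf{C1. Causality.} $S(A+C)=S(A)\star S(C)$ if $A$ is later than $C$.

\smallskip\noindent
\textbf{C2. Starting element.} $S(0)=1$ and $S'(0)=\id$.

\smallskip\noindent
\textbf{C3. $\ph$-Locality.} $S(V)(\ph_0)\equiv S(V^{[N]}_{\ph_0})(\ph_0)\mod\hbar^{N+1}$ for all $N\ge0$ and $\ph_0$, where $V^{[N]}_{\ph_0}$ is the Taylor polynomial of $V$ at $\ph_0$ of order $N$.

\smallskip\noindent
\textbf{C4. Field independence.} $\de_\psi S(V)=S'(V)\,\de_\psi V$.
\end{quote}
Conditions C1--C4 are those of \cite{BDF}. Differentiating C4 with respect to $V$ shows that $\de_\psi$ acts on $S^{(n)}(V)(A_1,\dots,A_n)$ by the Leibniz rule, hitting $V$ and each $A_j$ in turn. For the time ordered products $S^{(n)}(0)(A_1,\dots,A_n)$, condition C0 thus asks only that their first functional derivatives be smooth.

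The \emph{St\"uckelberg-Petermann group} $\Rg$ consists of the analytic maps $Z$ of $\Floc[[\hbar]]$ into itself which are $\ph$-local and field independent in the sense of C3 and C4, satisfy
\[
Z(0)=0\ ,\qquad Z'(0)=\id\ ,\qquad Z=\id+O(\hbar)\ ,
\]
and are additive:
\begin{equation}\label{eq:Zadd}
Z(A+B+C)=Z(A+B)-Z(B)+Z(B+C)\quad\text{if }\supp A\cap\supp C=\emptyset\ .
\end{equation}
Field independence implies $\supp Z(V)\subset\supp V$, because $\de_\psi Z(V)$ vanishes whenever $\de_\psi V$ does.

\subsection{Two consequences of $\ph$-Locality}
A constant functional $c$ has empty support. So C1 and C2 give $\frac{d}{ds}S(sc)=c\,S(sc)$, that is, $S(c)=e^c$. Now C3 with $N=0$ yields the classical limit
\begin{equation}\label{eq:class}
S(V)\equiv e^V\ ,\qquad S'(V)A\equiv e^VA\mod\hbar\ .
\end{equation}
In particular $S(V)$ is $\star$-invertible and $S'(V)$ is injective. Moreover, for $k\ge1$ and local $D$,
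\begin{equation}\label{eq:newton}
S(W+\hbar^kD)\equiv S(W)+\hbar^ke^WD\mod\hbar^{k+1}\ .
\end{equation}

Next we put C3 into a form suited to the chain rule. For given $\ph_0$ let
\[
J_p=\Bigl\{\sum\nolimits_j\hbar^jF_j\in\Fcal[[\hbar]]\ \Big|\ F_j^{(r)}(\ph_0)=0\text{ whenever }j+r<p\Bigr\}\ .
\]

\begin{lemma}\label{lem:phi}
A field independent analytic map $\Phi$ is $\ph$-local if and only if $\Phi'(V)$ maps the local elements of $J_p$ into $J_p$, for all $V$, $p$ and $\ph_0$.
\end{lemma}

\begin{proof}
If the condition holds, integrate $\Phi'$ along the segment from $V^{[N]}_{\ph_0}$ to $V$, whose direction lies in $J_{N+1}$. This gives C3.

Conversely, assume C3. If the derivatives of $A\in\Floc$ of order less than $q$ vanish at $\ph_0$, then $\Phi(V+sA)(\ph_0)$ is independent of $s$ modulo $\hbar^q$. By $\hbar$-linearity and differentiation with respect to $V$,
\[
\Phi^{(n)}(V)(A,B_2,\dots,B_n)(\ph_0)=O(\hbar^q)\qquad\text{for all local }A\in J_q\ .
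\]
Now let $A\in J_p$ be local. By the Leibniz rule, $\de_{\psi_1}\cdots\de_{\psi_r}(\Phi'(V)A)$ is a sum of such terms with $A$ replaced by a derivative of order at most $r$, which lies in $J_{p-r}$. Its value at $\ph_0$ is therefore $O(\hbar^{p-r})$, as required.
\end{proof}

\section{The range of the $S$-matrix and the Main Theorem}\label{sec:main}

\subsection{Causality in an arbitrary background}
The following lemma will be applied to $S$ with the $\star$-product and to $e^Z$ with the pointwise product. Juxtaposition stands for either of them.

\begin{lemma}\label{lem:bog}
Let $\Phi$ be analytic, with $\Phi(V)\equiv e^V$ modulo $\hbar$ and $\Phi(A+C)=\Phi(A)\Phi(C)$ for $A\succ C$. Then for every $V$
\[
\Phi''(V)(A,C)=\bigl(\Phi'(V)A\bigr)\,\Phi(V)^{-1}\,\bigl(\Phi'(V)C\bigr)\qquad\text{if }A\succ C\ .
\]
\end{lemma}

\begin{proof}
Let $f(V)$ be the difference of the two sides. We show that its Taylor coefficient $f_n=f^{(n)}(0)$ vanishes for each $n$. Choose $n+1$ parallel hyperplanes $\tau=t_j$, with $t_0<\dots<t_n$, which all have $\supp A$ above and $\supp C$ below them.

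Let $L_j$ be the space of sums $V_++V_-$ of local functionals supported strictly above and strictly below the $j$th hyperplane. For $V\in L_j$ we have
\[
\Phi(V+aA+cC)=\Phi(V_++aA)\,\Phi(V_-+cC)\ ,
\]
and differentiation at $a=c=0$ gives $f(V)=0$. By polarization, $f_n$ vanishes on $L_j^{\otimes n}$.

By Lemma~\ref{lem:split} any $V$ is a sum $V_0+\dots+V_n$ with $V_i$ supported in $\{t_{i-1}<\tau<t_{i+1}\}$, where $t_{-1}=-\infty$ and $t_{n+1}=\infty$. Then $V_i\in L_j$ for $i\ne j$. Each term in the expansion of $f_n(V^{\otimes n})$ omits one of the $n+1$ pieces, and hence vanishes.
\end{proof}

\subsection{The range}
In the formal reading, $U$ below is a series in $\lambda$ with constant term $1$.

\begin{prop}\label{prop:range}
Let $S$ be an $S$-matrix and $V\in\Floc$. Let $U\in(\Fcal\cap\Fs)[[\hbar]]$ satisfy $U\equiv e^V$ modulo $\hbar$. The equation $S(W)=U$ has a solution $W\in V+\hbar\Floc[[\hbar]]$ if and only if
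\begin{equation}\label{eq:B}
\de_\chi\bigl(\de_\psi U\star U^{-1}\bigr)=0\qquad\text{for all test functions }\psi\succ\chi\ .
\end{equation}
The solution is unique.
\end{prop}

\begin{proof}
Uniqueness is immediate from \eqref{eq:newton}.

Let $U=S(W)$ and $\psi\succ\chi$. Since $W$ is local, $\de_\chi\de_\psi W=0$ and $\de_\psi W\succ\de_\chi W$. Field independence and Lemma~\ref{lem:bog} give
\[
\de_\chi\de_\psi U=S''(W)(\de_\psi W,\de_\chi W)=\de_\psi U\star U^{-1}\star\de_\chi U\ ,
\]
which is \eqref{eq:B}.

Conversely, assume \eqref{eq:B}. Suppose that $W\in V+\hbar\Floc[[\hbar]]$ solves the equation modulo $\hbar^k$; for $k=1$ we may take $W=V$. Define $D$ by $U\equiv S(W)+\hbar^ke^VD$ modulo $\hbar^{k+1}$. By C0, $D\in\Fs$. Modulo $\hbar^{k+1}$ we have $U\equiv S(W)\star(1+\hbar^kD)$, and since $\star$ is commutative modulo $\hbar$,
\[
\de_\psi U\star U^{-1}\equiv\de_\psi S(W)\star S(W)^{-1}+\hbar^k\,\de_\psi D\ .
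\]
Both $U$ and $S(W)$ satisfy \eqref{eq:B}. Hence $\de_\chi\de_\psi D=0$ for $\psi\succ\chi$, and $D$ is local by Corollary~\ref{cor:pairs} and Lemma~\ref{lem:local}. By \eqref{eq:newton}, $W+\hbar^kD$ solves the equation modulo $\hbar^{k+1}$.
\end{proof}

\subsection{The Main Theorem}

\begin{teo}[Main Theorem of Renormalization]\label{teo:main}
For any two $S$-matrices $S$ and $\hS$ there is exactly one $Z\in\Rg$ with
\begin{equation}\label{eq:main}
\hS=S\circ Z\ .
\end{equation}
Conversely, if $S$ satisfies C1--C4 and $Z\in\Rg$, then $S\circ Z$ satisfies C1--C4, and it satisfies C0 if $S$ does.
\end{teo}

\begin{proof}
Condition \eqref{eq:B} does not refer to the $S$-matrix. So Proposition~\ref{prop:range}, applied first to $\hS$ and then to $S$, gives for each $V\in\Floc$ a unique local $Z(V)=V+\sum_{k\ge1}\hbar^kZ_k(V)$ with $S(Z(V))=\hS(V)$. Explicitly, with $[\,\cdot\,]_k$ denoting the coefficient of $\hbar^k$,
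\[
Z_k(V)=e^{-V}\Bigl[\hS(V)-S\bigl(V+\hbar Z_1(V)+\dots+\hbar^{k-1}Z_{k-1}(V)\bigr)\Bigr]_k\ .
\]
This is a finite expression in the $\hbar$-coefficients of $S$ and $\hS$ and their derivatives at $V$, so $Z$ is analytic. Its $\hbar$-multilinear extension satisfies \eqref{eq:main}, and it is the only solution of the form $\id+O(\hbar)$. By the chain rule,
\begin{equation}\label{eq:chain}
\hS'(V)=S'(Z(V))\circ Z'(V)\ .
\end{equation}
Uniqueness gives $Z(0)=0$, and \eqref{eq:chain} then gives $Z'(0)=\id$. Three properties remain.

\smallskip
\emph{Field independence.} By C4 for $S$ and $\hS$,
\[
S'(Z(V))\,\de_\psi Z(V)=\de_\psi\hS(V)=\hS'(V)\,\de_\psi V=S'(Z(V))\,Z'(V)\,\de_\psi V\ ,
\]
and the injective map $S'(Z(V))$ can be cancelled. In particular $\supp Z(V)\subset\supp V$.

\smallskip
\emph{Additivity.} If $A\succ C$, then also $Z(A)\succ Z(C)$, and therefore
\[
S(Z(A+C))=\hS(A)\star\hS(C)=S(Z(A))\star S(Z(C))=S(Z(A)+Z(C))\ .
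\]
By uniqueness, $Z(A+C)=Z(A)+Z(C)$. So Lemma~\ref{lem:bog} applies to $\Phi=e^Z$ with the pointwise product, where it says that $Z''(V)(A,C)=0$ for $A\succ C$. By Corollary~\ref{cor:pairs} the same holds for all $A,C$ with disjoint supports. Putting $V=B+aA+cC$ and integrating over $0\le a,c\le1$ gives \eqref{eq:Zadd}.

\smallskip
\emph{$\ph$-Locality.} Let $A\in J_p$ be local and write $Z'(V)A=\sum_j\hbar^jG_j$. Suppose that $\hbar^jG_j\in J_p$ for all $j<k$. By \eqref{eq:chain} and Lemma~\ref{lem:phi} for $\hS$ and $S$,
\[
S'(Z(V))\sum_{j\ge k}\hbar^jG_j=\hS'(V)A-S'(Z(V))\sum_{j<k}\hbar^jG_j\ \in\ J_p\ .
\]
By \eqref{eq:class} the lowest term on the left is $\hbar^kG_k$ times an exponential. Hence $\hbar^kG_k\in J_p$ as well. Thus $Z'(V)A\in J_p$, and $Z$ is $\ph$-local by Lemma~\ref{lem:phi}.

\smallskip
For the converse, let $A$ be later than $C$. Then $Z(A+C)=Z(A)+Z(C)$ and $Z(A)$ is later than $Z(C)$, which gives C1 for $S\circ Z$. The chain rule gives C2 and C4 and, together with Lemma~\ref{lem:phi}, also C3. Finally, C0 is inherited because every value of $S\circ Z$ is a value of $S$.
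\end{proof}

\section{Conclusions}

All $S$-matrices parametrize one and the same set, the solutions of Bogoliubov's equation \eqref{eq:B}, by local functionals. The St\"uckelberg-Petermann group consists of the changes of parametrization. Once this is known, each axiom for $Z$ is the corresponding axiom for $S$ and $\hS$ with $S$ cancelled. The same holds for symmetries: if both $S$-matrices commute with the Poincar\'e group, say, then so does $Z$, by uniqueness. The argument makes no use of how $S$-matrices are constructed.

\appendix

\section{Necessity of the smoothness condition}\label{app}

Here, and only here, we use the existence of an $S$-matrix. The Epstein-Glaser construction (\cite{EG,DF}, and \cite[Section 4.1]{BDF} for non-polynomial interactions) provides a map $S$ which satisfies C1--C4 and has a Wick expansion of the following form. Every $\hbar$-coefficient of $S(V)(\ph)$ is $e^{V(\ph)}$ times a finite sum of terms
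\begin{equation}\label{eq:wick}
\langle t,v_1(\ph)\otimes\dots\otimes v_n(\ph)\rangle\ .
\end{equation}
Here $t\in\Dcal'(\Mk^n)$ is translation invariant and independent of $V$ and $\ph$, and the $v_j(\ph)$ are among the coefficients \eqref{eq:coeff} of the derivatives of $V$. As in that construction, these coefficients are taken to depend smoothly on $\ph$. We also use that $\star$ is sequentially continuous when all functional derivatives converge, at each $\ph$, in the H\"ormander topology \cite[Section 3.1]{BDF}.

The functional derivatives of \eqref{eq:wick} arise from $t$ by multiplying with test functions, differentiating, pushing forward along diagonal embeddings and integrating out variables. These operations preserve the sum of the covectors in the wave front set, and they are sequentially continuous in the H\"ormander topologies \cite[Section 8.2]{Hor}. For $t$ the sum is zero, so $S$ satisfies C0. By Theorem~\ref{teo:main}, \emph{a map $\hS$ with C1--C4 is of the form $S\circ Z$, $Z\in\Rg$, if and only if it satisfies C0.} This is not automatic.

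\begin{prop}
There is a map $\hS$ satisfying C1--C4 which is not of the form $S\circ Z$ with $Z\in\Rg$.
\end{prop}

\begin{proof}
Let $x^1$ be a spatial coordinate. For $\eps>0$ put $u_\eps(x)=(x^1+i\eps)^{-1}$ and
\[
Z_\eps(V)(\ph)=V(\ph)+\frac\hbar2\int dx\,u_\eps(x)\,\bigl(V^{(1)}(\ph)(x)\bigr)^2\ .
\]
Then $Z_\eps\in\Rg$, so $S\circ Z_\eps$ satisfies C1--C4. By \eqref{eq:wick}, each $\hbar$-coefficient of $S(Z_\eps(V))(\ph)$ is $e^{V(\ph)}$ times a finite sum of terms $\langle t\,w_\eps,g(\ph)\rangle$. In these, $t$ is translation invariant, and $w_\eps$ is a tensor product of factors $1$ and $\partial^\beta u_\eps$. The test function $g(\ph)$ is built from the coefficients \eqref{eq:coeff} of $V$ and does not depend on $\eps$.

Let $K=\R_{\ge0}\,dx^1$. The Fourier transforms of the $w_\eps$ are supported in $K^n$ and converge as tempered distributions for $\eps\downarrow0$. So $w_\eps$ converges to some $w$ in the H\"ormander topology of the cone $K^n$. A nonzero element of $K^n$ has nonzero sum, and is therefore never opposite to a covector in $\WF(t)$. By H\"ormander's criterion \cite[Theorem 8.2.10]{Hor} the product $tw$ exists, and $tw_\eps\to tw$ in the topology of the closed cone $\{\sum_jk_j\in K\}$. By the preceding discussion, all functional derivatives of $\langle t\,w_\eps,g(\ph)\rangle$ converge in the same sense.\footnote{Smooth dependence on $m^2$ survives the limit. Indeed, $\langle tw,g\rangle$ is the value of $t$, in relative coordinates, on the integral of $wg$ over the centre of mass, and this integral is a test function by the same wave front argument.}

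Since $dx^1$ is spacelike, the cone $\{\sum_jk_j\in K\}$ meets $\overline V_\pm^{\,n}$ only at zero. Hence $\hS(V)=\lim_{\eps\downarrow0}S(Z_\eps(V))$ exists in $\Fcal[[\hbar]]$, and in each order of $\hbar$ it is $e^V$ times a polynomial in $V$. Conditions C1--C4 pass to the limit.

Suppose that $\hS=S\circ Z$ with $Z\in\Rg$. Take $V(\ph)=\frac12\int f\ph^2$ with $f\in\Dcal(\Mk)$ and $f(0)\neq0$. Comparing second orders gives
\[
Z''(0)(V,V)(\ph)=\bigl(\hS''(0)-S''(0)\bigr)(V,V)(\ph)=\hbar\int dx\,\frac{f(x)^2\ph(x)^2}{x^1+i0}\ .
\]
The first derivative of this functional at $\ph=1$ is not smooth. So the functional is not local, a contradiction.
\end{proof}

\end{document}
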